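\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Typical families of piecewise contractions]{Cantor limit sets in typical families of piecewise contractions have linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In several families of multi-dimensional piecewise contractions, almost every member is known to be asymptotically periodic. We describe \emph{every} member of a typical family. Take any Lipschitz one-parameter family of piecewise contractions in $\R^d$. After almost every affine perturbation of the equations of the discontinuities, each map in the family has at most one $\omega$-limit set that is not a cycle. This set is a homoclinic loop or a minimal Cantor set of complexity $n+O(\log n)$. For smooth orientation-preserving planar maps the Cantor set is quasi-Sturmian. We also prove that, for almost every affine iterated function system and every position of the switching hyperplanes, the attractor has complexity $kn+O(\log^3n)$ with $k$ an integer, and contains at most one minimal Cantor set per hyperplane.
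\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A piecewise contraction (PC) is a map whose domain is cut into finitely many pieces, on each of which it shrinks distances. Such maps model dissipative systems with switches, among them power converters, queues, and neural and genetic networks; see \cite{GP,GAK,LU}.

On the interval, the theory covers both typical and exceptional maps. Almost every PC is asymptotically periodic \cite{NPR}. The attractor of a PC with injective branches splits into finitely many periodic orbits and Cantor sets \cite{CCG}. The itineraries of an injective PC have eventually affine complexity \cite{CGM,P}. The basic example is the contracted rotation $x\mapsto\lambda x+t \pmod 1$. For uncountably many $t$, forming a null set, its limit set is a Cantor set with a Sturmian coding, that is, a coding of complexity $n+1$ \cite{B}.

In higher dimensions, the general results concern the periodic case. A PC whose attractor avoids the discontinuities is asymptotically periodic \cite{CGMU}, and this situation is topologically generic \cite{JL}. Bruin and Deane \cite{BD} proved almost sure periodicity for planar conformal affine maps. Gaiv\~ao and Pires \cite{GP} proved it for piecewise affine contractions of $\R^d$ and almost every position of the switching hyperplanes, and later for multi-dimensional contracted rotations \cite{GP2}.

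These theorems leave out the parameters at which the attractor meets a discontinuity. Every path between maps with different periodic itineraries crosses such parameters, so they cannot be perturbed out of a family. The one-dimensional description fails for individual maps. The product of a contracted rotation with itself can have quadratic complexity and uncountably many minimal sets, and a planar piecewise affine contraction can have positive entropy \cite{KR}. Positive results are known in special classes. Lima and Ugalde \cite{LU} bound the complexity of certain regulatory networks. Gambaudo and Tresser \cite{GT} obtain Sturmian-type itineraries for quasi-contractions, which are strongly contracting maps with two pieces whose discontinuity behaves like a single point (see also \cite{GAK}).

In this article we show that most of the one-dimensional description holds \emph{at every parameter of a typical family}, in every dimension. Theorem~\ref{th:one} classifies the $\omega$-limit sets in typical one-parameter families. The branches are arbitrary Lipschitz contractions, which need not be smooth or injective, and they may depend on the parameter. Theorem~\ref{th:aff} treats the multi-parameter affine families of \cite{GP}. For almost every choice of the branches, it gives linear complexity and finitely many minimal Cantor sets for all positions of the hyperplanes. By Corollary~\ref{cor}, the Cantor dynamics met in codimension one is measurably isomorphic to a group rotation.

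Our starting point is the idea, used in \cite{BD,GP}, of playing a subexponential number of itineraries against exponentially small sets of parameters. In the criterion of \cite{GP} subexponential growth is a hypothesis; here it is deduced. We then apply the idea to \emph{pairs} of points near a discontinuity, in the spirit of the projection theorems for sets of small dimension \cite{HK}. This shows that a discontinuity meets the attractor in a single point, as it does on the interval. The renormalization that follows is modelled on the Sturmian one, and uses substitutions of the kind found in \cite{GT,CP1}.

Section~\ref{s:main} contains the statements, and Section~\ref{s:gen} two general lemmas. Theorem~\ref{th:one} is proved in Section~\ref{s:one}, Theorem~\ref{th:aff} in Section~\ref{s:aff}, and the corollary in Section~\ref{s:cor}. An appendix supplies two standard estimates.

\section{Main results}\label{s:main}

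Fix a norm $\|\cdot\|$ on $\R^d$, a compact convex set $X\subset\R^d$ with non-empty interior, a number $\lambda\in(0,1)$ and an integer $\ell\ge1$. The alphabet is $\A=\{-1,1\}^\ell$, and $a(j)$ denotes the $j$-th coordinate of the letter $a$.

\begin{defn}[Piecewise contraction]
A \emph{piecewise $\lambda$-contraction} $f$ consists of $\lambda$-Lipschitz maps $\varphi_a\colon X\to X$, $a\in\A$, called \emph{branches}, and Lipschitz functions $h_1,\dots,h_\ell\colon X\to\R$. The sets $S_j=\{h_j=0\}$ are the \emph{walls}, and $S=\bigcup_jS_j$. A letter $a$ is \emph{allowed} at $x$ if $a(j)h_j(x)\ge0$ for all $j$. An \emph{orbit} with \emph{itinerary} $\mathbf a=(a_n)_{n\ge0}$ is a sequence $(x_n)_{n\geq0}$ in $X$ such that $a_n$ is allowed at $x_n$ and $x_{n+1}=\varphi_{a_n}(x_n)$.
\end{defn}

Outside $S$ exactly one letter is allowed. On $S$ we admit all adjacent branches, so the results hold for every way of choosing among them.

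A \emph{subshift} is a closed set $Y\subset\A^\Z$ invariant under the shift $\sigma$. Its \emph{words} are the finite subwords of its elements. Its \emph{complexity} $p_Y(n)$ is the number of its words of length $n$, and $\ent(Y)=\lim\frac1n\log p_Y(n)$. If $Y$ is infinite, then $p_Y$ is strictly increasing. A minimal subshift is \emph{quasi-Sturmian} if $p_Y(n)-n$ is eventually constant.

For a word $w=a_0\cdots a_{n-1}$ of length $|w|=n\geq1$, put $\varphi^w=\varphi_{a_{n-1}}\circ\dots\circ\varphi_{a_0}$ and let $\xi_w$ be the fixed point of $\varphi^w$. For $\alpha\in\A^\Z$, write $\alpha[m,n)=\alpha_m\cdots\alpha_{n-1}$ and
\[
\pi(\alpha)=\lim_{n\to\infty}\varphi^{\alpha[-n,0)}(x).
\]
The limit is independent of $x\in X$ and depends only on the \emph{past} $\cdots\alpha_{-2}\alpha_{-1}$.

\begin{defn}[Attractor and limit sets]
The \emph{symbolic attractor} of $f$ is the subshift
\[
\Sigma=\{\alpha\in\A^\Z:\ \alpha_n\text{ is allowed at }\pi(\sigma^n\alpha)\text{ for all }n\in\Z\},
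\]
and the \emph{attractor} is $K=\pi(\Sigma)$. The \emph{$\omega$-limit set} of an orbit is its set of subsequential limits. Its \emph{symbolic limit set} $Y(\mathbf a)$ consists of the sequences all of whose subwords occur infinitely often in its itinerary $\mathbf a$.
\end{defn}

\begin{defn}[Cycle and homoclinic loop]
A \emph{cycle} is the image under $\pi$ of a periodic orbit of $\Sigma$. A \emph{homoclinic loop} is the image of the orbit closure of a non-periodic sequence $\cdots uuvuu\cdots\in\Sigma$, where $u$ and $v$ are words.
\end{defn}

A cycle disjoint from $S$ is an attracting periodic orbit in the usual sense.

\begin{defn}[Liouville map]
We call $f$ \emph{Liouville} if there are $c>0$ and $j$ such that $0<|h_j(\xi_w)|<\exp(-e^{c|w|})$ for infinitely many words $w$ of $\Sigma$.
\end{defn}

\begin{defn}[Lipschitz family]
A family $\{f_t\}_{t\in[0,1]}$ of piecewise $\lambda$-contractions is \emph{Lipschitz} if $\varphi_{a,t}(x)$ and $h_{j,t}(x)$ are Lipschitz in $(t,x)$. Given affine functions $\theta=(\theta_1,\dots,\theta_\ell)$ on $\R^d$, we obtain $f_t^\theta$ by replacing each $h_{j,t}$ with $h_{j,t}+\theta_j$. We regard $\theta$ as a point of $\R^{(d+1)\ell}$.
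\end{defn}

Our first result is the following.

\begin{thm}\label{th:one}
Let $\{f_t\}_{t\in[0,1]}$ be a Lipschitz family. For Lebesgue almost every $\theta$, the map $f=f_t^\theta$ has the following properties for \emph{every} $t\in[0,1]$.
\begin{enumerate}
\item[(i)] With at most one exception, every $\omega$-limit set is a cycle.
\item[(ii)] The exception is a homoclinic loop or a Cantor set. In the second case, all orbits with this $\omega$-limit set have the same symbolic limit set $Y$. It is minimal, and
\[
p_Y(n)=n+O(\log n).
\]
\item[(iii)] If $f$ is not Liouville, then it has finitely many cycles, and $Y$, when present, is quasi-Sturmian.
\item[(iv)] If $d=2$, the functions $h_j$ are $C^2$, and the branches are orientation-preserving $C^2$ embeddings, then $Y$, when present, is quasi-Sturmian even if $f$ is Liouville.
\end{enumerate}
In addition, for $t$ in an open set of full measure, $K$ is finite and disjoint from $S$.
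\end{thm}

Since only affine functions are added, these properties are prevalent, in the sense of \cite{HSY}, among Lipschitz, smooth and piecewise affine families alike.

The proof has three steps. One parameter can bring one point of the attractor onto a wall, but typically not two, and this reduces the problem to a symbolic attractor of zero entropy that meets $S$ at one point $z$. Next we find a small ball around $z$ to which orbits return along only two words. Finally we replace this pair of words repeatedly by a longer pair. A replacement that is not Sturmian requires two points to be almost aligned with the wall, which happens very rarely.

We now turn to the families of \cite{GP}. Fix Euclidean unit vectors $v^{(1)},\dots,v^{(\ell)}\in\R^d$. Let $\Phi=(\Lambda_a,b_a)_{a\in\A}$ range over the tuples of matrices with $\|\Lambda_a\|<1$ and vectors $b_a\in\R^d$. For $\mu\in\R^\ell$, define $f_\mu$ by
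\[
\varphi_a(x)=\Lambda_ax+b_a,\qquad h_j(x)=\langle v^{(j)},x\rangle-\mu_j .
\]
Here $X$ is any large ball. The symbolic attractor $\Sigma_\mu$ does not depend on $X$.

\begin{thm}\label{th:aff}
For Lebesgue almost every $\Phi$ there are $C>0$ and compact sets $F_1,\dots,F_\ell\subset\R$ of box dimension zero such that the following holds for \emph{every} $\mu\in\R^\ell$. Put $q=\#\{j:\mu_j\in F_j\}\le\ell$.
\begin{enumerate}
\item[(i)] $p_{\Sigma_\mu}(n)\le Cn$ for all $n\geq1$.
\item[(ii)] There is an integer $k=k(\mu)$ with $0\le k\le2^q-1$ such that
\[
p_{\Sigma_\mu}(n)=kn+O(\log^3n).
\]
\item[(iii)] $\Sigma_\mu$ has at most $q$ infinite minimal subsets, and $\pi$ maps each of them onto a Cantor set.
\end{enumerate}
\end{thm}

Known results on subshifts of low complexity then give the statistical behaviour.

\begin{cor}\label{cor}
The subshift $Y$ of Theorem~\ref{th:one} is uniquely ergodic, has discrete spectrum, and has an irrational circle rotation as a factor. In Theorem~\ref{th:aff}, $\Sigma_\mu$ carries at most $k(\mu)$ non-atomic ergodic measures. If $q=1$, an infinite minimal subset of $\Sigma_\mu$ has the same three properties as $Y$.
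\end{cor}

\begin{rem}
The product of a contracted rotation with itself shows that neither theorem holds for all $\theta$ or all $\Phi$. On the other hand, Cantor limit sets occur for an open set of $\Phi$ in every dimension. Take $\ell=1$, let $v^{(1)}$ and $b_{-1}-b_1$ have positive entries, and let $\Lambda_{\pm1}$ have small positive entries. Then $\langle v^{(1)},\pi(\cdot)\rangle$ orders the pasts lexicographically, whatever $d$ is. So the subshifts $\Sigma_\mu$ are those of the case $d=1$, which contains the contracted rotations.
\end{rem}

\begin{rem}
We do not determine whether the error terms are optimal, or whether the hypothesis in Theorem~\ref{th:one}(iii) can be dropped. The implied constants may depend on $t$ and $\mu$.
\end{rem}

\section{Symbolic attractors and typical parameters}\label{s:gen}

We write $C$ and $c$ for positive constants that may change from line to line. We often use that $\|\pi(\alpha)-\xi_w\|\le\lambda^{|w|}\diam X$ if the past of $\alpha$ ends with $w$. Note also that an orbit starting in $K$ stays in $K$, and that the subwords of its itinerary are words of $\Sigma$.

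A word of a subshift is \emph{special} if it can be followed by two different letters. A subshift is infinite if and only if it has special words of every length.

\begin{lem}\label{l:basic}
Let $f$ be a piecewise $\lambda$-contraction.
\begin{enumerate}
\item[(a)] For an orbit with itinerary $\mathbf a$ we have $Y(\mathbf a)\subset\Sigma$, and the $\omega$-limit set is $\pi(Y(\mathbf a))$. It is a cycle if $Y(\mathbf a)$ is finite.
\item[(b)] A subshift $Y\subset\Sigma$ with $\pi(Y)\cap S=\emptyset$ is finite.
\item[(c)] An invariant measure $\nu$ on $\Sigma$ with positive entropy satisfies $\nu(\pi^{-1}S)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The elements of $Y(\mathbf a)$ are the coordinatewise limits $\alpha$ of shifts $\sigma^{n_i}\mathbf a$ with $n_i\to\infty$. For such a limit, $x_{n_i+m}\to\pi(\sigma^m\alpha)$ for all $m$. Being allowed is a closed condition, so the first two claims follow by compactness. If $Y(\mathbf a)$ is finite, its long words are not special, so $\mathbf a$ is eventually periodic.

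(b) The functions $|h_j\circ\pi|$ are bounded away from zero on $Y$. Hence a long word of $Y$ determines the next letter.

(c) Otherwise the past determines the next letter almost surely.
\end{proof}

The next lemma replaces the growth hypothesis of \cite{GP}. Its point is that one null set of parameters serves for all subshifts at once.

\begin{lem}\label{l:sample}
Let $\Theta$ be a Euclidean set of finite measure. Suppose that for each $n\geq1$ and each triple $\tau$ of words of length at most $n$ we are given a measurable set $E_n(\tau)\subset\Theta$ with $\Leb E_n(\tau)\le Ce^{-cn}$. Given $\theta$, call $\tau$ \emph{$n$-bad} if $\theta\in E_n(\tau)$. For almost every $\theta\in\Theta$, every subshift $Y\subset\A^\Z$ has the following properties.
\begin{enumerate}
\item[(a)] If $\nu$ is an ergodic measure of maximal entropy on $Y$, then
\[
\nu\{\alpha:\text{some triple of subwords of }\alpha[0,n)\text{ is $n$-bad}\}\to0 .
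\]
\item[(b)] If $\ent(Y)=0$, then for all large $n$ no triple of words of $Y$ is $n$-bad.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be a subshift of finite type. Let $N_n(\theta)$ count the words of $Z$ of length $n$ that contain an $n$-bad triple of subwords. Let $N_n'(\theta)$ count the $n$-bad triples of words of $Z$. Then
\[
\int N_n\le C(n+1)^6p_Z(n)e^{-cn},\qquad\int N'_n\le C(n+1)^3p_Z(n)^3e^{-cn}.
\]
There are countably many subshifts of finite type. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\theta$, every such $Z$ satisfies
\[
N_n\le p_Z(n)e^{-cn/2},\qquad N'_n\le p_Z(n)^3e^{-cn/2}\qquad\text{for large }n.
\]
Given $Y$, let $Z\supset Y$ consist of the sequences whose subwords of length $m$ are words of $Y$. For large $m$ we have $\ent(Z)\le\frac1m\log p_Y(m)<\ent(Y)+c/12$. The second inequality now gives (b). The first gives $N_n\le e^{(\ent(Y)-c/4)n}$ for large $n$, and (a) follows from the Shannon--McMillan--Breiman theorem.
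\end{proof}

The lemma also applies to pairs and to single words, by ignoring entries of $\tau$.

\section{One-parameter families}\label{s:one}

It suffices to consider $\theta$ in a bounded open box $\Theta$. We write $h_j$ for $h_{j,t}+\theta_j$, and let $L$ be a Lipschitz constant for these functions that is valid on all of $\Theta$. The points $\xi_w=\xi_w(t)$ do not depend on $\theta$. Summing a geometric series shows that they are Lipschitz in $t$, uniformly in $w$.

\subsection{Choice of the perturbation}

For words $u,v$ and $\eta>0$, let $E(u,v,\eta)$ be the open set of $\theta\in\Theta$ for which there are $t,j,j'$ with
\begin{equation}\label{e:E}
\max\{|h_j(\xi_u)|,|h_{j'}(\xi_v)|\}<\eta\,\rho(t),\qquad
\rho(t)=\begin{cases}\|\xi_u-\xi_v\|&\text{if }j=j',\\1&\text{if }j\ne j'.\end{cases}
\end{equation}

\begin{lem}\label{l:trans}
$\Leb E(u,v,\eta)\le C\eta$, with $C$ independent of $u,v,\eta$.
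\end{lem}

\begin{proof}
We may fix $j,j'$ and assume $\eta\le1$. For $t$ with $\rho(t)>0$, let $G_t$ be the set of $\theta$ satisfying \eqref{e:E} with $4\eta$ in place of $\eta$. We claim that $\Leb G_t\le C\eta^2\rho(t)$. If $j\ne j'$, use the constant terms of $\theta_j$ and $\theta_{j'}$. If $j=j'$, subtracting the two values confines the linear part of $\theta_j$ to a slab of width $C\eta$, and the constant term then lies in an interval of length $8\eta\rho(t)$.

Suppose that \eqref{e:E} holds at $t_0$. By the Lipschitz bounds, $\theta\in G_t$ and $\frac12\le\rho(t)/\rho(t_0)\le2$ whenever $|t-t_0|\le c\eta\rho(t_0)$. Hence
\[
\int_{\{\rho>0\}}\frac{1_{G_t}(\theta)}{\rho(t)}\,dt\ge c\eta .
\]
The integral of the left side over $\Theta$ is at most $C\eta^2$, and the lemma follows.
\end{proof}

A \emph{child} of an unordered pair of non-empty words is a pair $\{u,v^iu\}$, where $u,v$ are the two words in either order, $i\ge1$ and $(i-1)|v|<|u|$. \emph{Descendants} are obtained by taking children repeatedly.

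\begin{lem}\label{l:gen}
Almost every $\theta\in\Theta$ has the following properties.
\begin{enumerate}
\item[(G1)] For each integer $M\ge1$, the conclusions of Lemma~\ref{l:sample} hold for the sets $E_n(u,v)=E(u,v,M\lambda^{n/M})$.
\item[(G2)] Every pair of words has only finitely many descendants $\{u,v\}$ such that $\theta\in E(u,v,(|u|+|v|)^{-6})$.
\end{enumerate}
\end{lem}

\begin{proof}
(G1) follows from Lemmas~\ref{l:sample} and~\ref{l:trans}. For (G2), give a pair with lengths $a\ge b$ the weight $(ab)^{-2}$. At most $1+a/b$ children keep the first word, and one keeps the second. Their total weight, divided by that of the parent, is at most
\[
\Big(1+\frac ab\Big)\frac{b^2}{(a+b)^2}+\frac{a^2}{(a+b)^2}\le1 .
\]
So each generation has total weight at most $1$. In generation $k$ we have $a+b\ge k$, and thus $(a+b)^{-6}\le k^{-2}(ab)^{-2}$. Now apply Lemma~\ref{l:trans} and the Borel--Cantelli lemma.
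\end{proof}

Until the last paragraph of this section, fix such a $\theta$ and an arbitrary $t$, and put $f=f_t^\theta$. Constants may depend on $f$.

\subsection{The attractor and the walls}

A \emph{contact} of a subshift $Y$ is a pair $(j,z)$ with $z\in\pi(Y)\cap S_j$.

\begin{lem}\label{l:contact}
\emph{(a)} A subshift of zero entropy has at most one contact.

\emph{(b)} If $\ent(\Sigma)>0$, then every $\omega$-limit set is a cycle, and there are finitely many cycles.
\end{lem}

\begin{proof}
(a) Given two contacts, choose pasts coding them, and let $u,v$ be their suffixes of length $n$. Then $|h_j(\xi_u)|$ and $|h_{j'}(\xi_v)|$ are at most $C\lambda^n$, while $\rho$ in \eqref{e:E} is bounded below for large $n$. This contradicts (G1).

(b) Let $\nu$ be an ergodic measure of maximal entropy on a subshift $Y\subset\Sigma$ with $\ent(Y)>0$. Let $\nu_j$ be the restriction of $\pi_*\nu$ to $S_j$. By Lemma~\ref{l:basic}(c), there is a pair $(j,z)$ with $z\in\supp\nu_j$. Suppose there is a second one, $(j',z')$. By the ergodic theorem, for $\nu$-almost every $\alpha$ and all large $n$, the points $\pi(\sigma^m\alpha)$ with $n/2\le m\le n$ include a point of $S_j$ near $z$ and a point of $S_{j'}$ near $z'$. The corresponding prefixes $u,v$ of $\alpha[0,n)$ satisfy $\theta\in E(u,v,C\lambda^{n/2})$. This contradicts (G1).

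Thus $z$ is an atom, it lies on only one wall, and almost every orbit meets $S$ only at $z$. Since the entropy is positive, both letters allowed at $z$ are used with positive probability. By recurrence, both orbits leaving $z$ return to $z$ without meeting $S$ on the way. Let $u,v$ be their itineraries up to this return, and let $F\subset\pi(Y)$ be the finite set of points that they visit.

Every letter allowed at a point of $F$ maps that point into $F$. Letters allowed near a point are allowed at that point. Hence $F$ has an open neighbourhood $U$ such that every orbit entering $U$ is asymptotic to an orbit in $F$. Its $\omega$-limit set is one of the cycles coded by $u$, $v$ and $uv$.

All other orbits have symbolic limit sets in
\[
Y'=\{\alpha\in\Sigma:\pi(\sigma^n\alpha)\notin U\text{ for all }n\}.
\]
If $\ent(Y')>0$, the argument above gives a periodic orbit in $Y'$ that has a contact. So if $Y'$ has a contact, some subshift of $Y'$ of zero entropy has one. Adding the periodic orbit coded by $u$ would contradict (a). Therefore $Y'$ is finite, by Lemma~\ref{l:basic}(b).
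\end{proof}

Call $f$ \emph{tame} if the union of all its symbolic limit sets is finite. If $f$ is tame or $\ent(\Sigma)>0$, then statements (i)--(iv) of Theorem~\ref{th:one} hold. \emph{We now assume that $f$ is not tame and that $\ent(\Sigma)=0$.} Then $\Sigma$ has exactly one contact $(j,z)$. Write $h=h_j$, and let $a^+,a^-$ be the two letters allowed at $z$.

\begin{lem}\label{l:holder}
There is $c>0$ such that $|h(x)|\ge c\|x-z\|^2$ for all $x\in K$.
\end{lem}

\begin{proof}
By compactness we may assume that $r=\|x-z\|$ is small and positive. Suppose $|h(x)|\le r^2$. Let $n$ be the least integer with $\lambda^n\le r^2$, and let $u,v$ be the suffixes of length $n$ of pasts in $\Sigma$ coding $x$ and $z$. Then $|h(\xi_u)|,|h(\xi_v)|\le Cr^2$ and $\|\xi_u-\xi_v\|\ge r/2$. So $\theta\in E(u,v,C\lambda^{n/2})$, contrary to (G1).
\end{proof}

\subsection{Renormalization}

Let $r>0$ be small. Follow the orbit $(z_n)$ that leaves $z_0=z$ with the letter $a^\pm$, up to the first $n\ge1$ with $|h(z_n)|\le L\lambda^nr$. Let $w^\pm(r)$ be its itinerary of length $n$. If there is no such $n$, then $w^\pm(r)$ is an infinite word.

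The functions $h_{j'}$ with $j'\ne j$ are bounded away from zero on $K$. By induction, an orbit that starts in the closed ball $B_r$ of radius $r$ about $z$ therefore follows $w^+(r)$ or $w^-(r)$, staying within $\lambda^nr$ of $z_n$.

Call $r$ \emph{good} if $\|\varphi^w(z)-z\|\le(1-\lambda)r$ for each finite word $w$ among $w^\pm(r)$. In that case $\varphi^w(B_r)\subset B_r$.

\begin{lem}\label{l:good}
There are arbitrarily small good radii.
\end{lem}

\begin{proof}
Suppose that $r$ is not good because of a word $w$ of length $n$. Put $y=\varphi^w(z)\in K$ and $\delta=\|y-z\|>(1-\lambda)r$. By Lemma~\ref{l:holder}, $c\delta^2\le|h(y)|\le L\lambda^nr$. Hence
\[
\delta\le C\sqrt r,\qquad n\le C\log(1/r).
\]
As $r\to0$ we have $y\to z$ and $y\ne z$, so $n\to\infty$. Since $\varphi^w$ is $\lambda^n$-Lipschitz,
\[
\|\xi_w-y\|\le C\lambda^n\delta,\qquad|h(\xi_w)|\le C\lambda^n\delta .
\]

Assume that none of the radii $r_k=\exp(-3^k)$ with $k\ge k_0$ is good, where $k_0$ is large. Let $w_k,n_k,\delta_k$ be the corresponding data. For $k'>k$ we have $\delta_{k'}\le Cr_k^{3/2}=o(\delta_k)$, so $\|\xi_{w_k}-\xi_{w_{k'}}\|\ge\delta_k/2$. Thus
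\[
\theta\in E\big(w_k,w_{k'},C\lambda^{\min(n_k,n_{k'})}\big).
\]
By (G1), the larger of $n_k$ and $n_{k'}$ is at least ten times the smaller. So one of $n_{k_0},\dots,n_k$ is at least $10^{k-k_0}$. But all of them are at most $C3^k$, a contradiction.
\end{proof}

\begin{defn}[Trap]
A \emph{trap} is a pair $\{u,v\}$ of finite words, one beginning with $a^+$ and the other with $a^-$, with the following property. There is a finite set that contains $Y(\mathbf a)$ for every itinerary $\mathbf a$ that is not eventually a concatenation of $u$ and $v$.
\end{defn}

\begin{lem}\label{l:trap}
There are traps with $\max(|u|,|v|)$ arbitrarily large.
\end{lem}

\begin{proof}
Let $r$ be small and good. By Lemma~\ref{l:basic}(b), the orbits that visit $B_r$ finitely often have their symbolic limit sets in a fixed finite set. If an orbit follows the same infinite word $w^\pm(r)$ from two different visits, then that word is periodic. Every other itinerary is eventually a concatenation of the finite words among $w^\pm(r)$. Since $f$ is not tame, both words are finite, and they form a trap.

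If their lengths stayed bounded along good radii $r\to0$, then for some $r$ both words would lead from $z$ back to $z$. All their concatenations would then lie in $\Sigma$, contrary to $\ent(\Sigma)=0$.
\end{proof}

\begin{lem}\label{l:renorm}
Let $\{u,v\}$ be a trap with $\max(|u|,|v|)$ large, and put $\Delta=\|\xi_u-\xi_v\|$. Then $\Delta>0$. After exchanging $u$ and $v$ if necessary, some child $\{u,v^iu\}$ is a trap, and the following statements hold.
\begin{enumerate}
\item[(a)] The words $uu$ and $uv^iu$ are words of $\Sigma$. Some orbit in $K$ follows $uv^iu$ and is at $z$ after the first $u$.
\item[(b)] $|h(\xi_u)|\le C\lambda^{|u|}\Delta$ and $\|z-\xi_v\|\le C\Delta$.
\item[(c)] The step is of one of two kinds.

\emph{Regular:} $i=1$, and every itinerary that is eventually a concatenation of $u,v$ is eventually a concatenation of $u,vu$.

\emph{Irregular:} the number $m=\max(1,i-1)|v|$ satisfies $m<|u|$ and $|h(\xi_v)|\le C\lambda^m\Delta$.
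\end{enumerate}
The constant $C$ does not depend on the trap.
\end{lem}

\begin{proof}
Regard $u$ and $v$ as two symbols, called \emph{blocks}. Let $Z\subset\{u,v\}^\Z$ be the subshift of block sequences whose expansions lie in $\Sigma$. In this proof, ``special'' refers to $Z$, but lengths are still counted in letters of $\A$. Since $f$ is not tame, $Z$ is infinite. So there is a left-infinite block sequence $R$ that can be followed in $Z$ by either block. Name the blocks so that $R$ ends with $u$.

Let $B=\varphi^u(B)\cup\varphi^v(B)$ be the compact set of points coded by left-infinite concatenations of $u$ and $v$, and let $D=\diam B$. If $B$ were a single point, both blocks could be followed from that point back to itself, and $\Sigma$ would have positive entropy. So $D>0$. Moreover,
\begin{equation}\label{e:gap}
\operatorname{dist}(\varphi^u(B),\varphi^v(B))\ge(1-\lambda^{|u|}-\lambda^{|v|})D\ge\tfrac12(1-\lambda)D .
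\end{equation}
In particular $\Delta$ is comparable to $D$. If a block word $\gamma$ is special, then $h$ takes a value $\le0$ and a value $\ge0$ on $\varphi^\gamma(B)$. This set contains $\xi_\gamma$, so
\begin{equation}\label{e:spec}
|h(\xi_\gamma)|\le L\lambda^{|\gamma|}D .
\end{equation}

\smallskip
\noindent\emph{Claim.} Every special block word $\gamma'$ that ends with $v$ satisfies $|\gamma'|<|u|$.
\smallskip

Otherwise $|\gamma'|\ge\max(|u|,|v|)$, so $R$ has a suffix $\gamma$ with $|\gamma'|\le|\gamma|\le2|\gamma'|$. Put $n=2|\gamma'|$. By \eqref{e:gap} and \eqref{e:spec}, $\theta\in E(\gamma,\gamma',C\lambda^{n/2})$. This contradicts (G1) and proves the claim.

By the claim, no word $uv^s$ with $s\ge1$ is special. Hence $uv^iu$ is a word of $Z$ for at most one $i\ge1$. Also, $v^s$ is not special for large $s$.

Consider an itinerary that is eventually a concatenation of blocks. The block words occurring in it infinitely often are words of $Z$. So either it ends with $vvv\cdots$, or its runs of $v$ are bounded, and then all late runs have length $i$. If $i$ did not exist, $f$ would be tame. Therefore $i$ exists and $\{u,v^iu\}$ is a trap.

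If $v$ is not special, then $vv$ is not a word of $Z$, and the step is regular. If $v$ is special, then so is $v^{\max(1,i-1)}$, and the claim and \eqref{e:spec} show that the step is irregular. In both cases $(i-1)|v|<|u|$.

Finally, both $a^+$ and $a^-$ are allowed at the point coded by $R$. So this point is $z$, and $z\in B$. The sequence $R$ can be continued by $u$ and by $v$, and the second continuation is forced to begin with $v^iu$. This gives (a). Statement (b) follows from \eqref{e:spec} and $z\in B$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:one}}

Lemmas~\ref{l:trap} and~\ref{l:renorm} give traps $\{u_k,v_k\}$, $k\ge0$, with
\[
\{u_{k+1},v_{k+1}\}=\{u_k,\,v_k^{i_k}u_k\}.
\]
We call $u_k,v_k$ the \emph{blocks of level $k$}. An itinerary is \emph{persistent} if, for every $k$, it is eventually a concatenation of blocks of level $k$. All other itineraries have finite symbolic limit sets, and so give cycles.

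Put $n_k=|u_0|+\dots+|u_{k-1}|$ and $e_k=|u_k|+|v_k|-n_k$. Then
\begin{equation}\label{e:ek}
e_{k+1}=e_k+(i_k-1)|v_k|,\qquad e_k\le e_0+n_k,\qquad|u_k|\le2n_k+e_0 .
\end{equation}
By induction, every left-infinite concatenation of blocks of level $k$ ends with the word $u_0u_1\cdots u_{k-1}$. So the points coded by these concatenations form a set of diameter at most $C\lambda^{n_k}$. In particular,
\begin{equation}\label{e:Delta}
\Delta_k:=\|\xi_{u_k}-\xi_{v_k}\|\le C\lambda^{|u_k|/2}.
\end{equation}

\subsubsection*{Irregular steps}
Let step $k$ be irregular, with $k$ large, and put $N=|u_k|>|v_k|$. Then $N$ is large. By Lemma~\ref{l:renorm}(b), $|h(\xi_{u_k})|<(2N)^{-6}\Delta_k$. So (G2) gives
\begin{equation}\label{e:lower}
|h(\xi_{v_k})|\ge(2N)^{-6}\Delta_k>0 .
\end{equation}
Comparing with Lemma~\ref{l:renorm}(c), we obtain
\begin{equation}\label{e:log}
\max(1,i_k-1)\,|v_k|\le C\log|u_k| .
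\end{equation}
If $k'>k$ is another irregular step, then $|u_k|\le|v_{k'}|\le C\log|u_{k'}|$. So $\log|u_k|$ eventually at least doubles from one irregular step to the next. By \eqref{e:ek} and \eqref{e:log},
\begin{equation}\label{e:excess}
e_{k+1}\le C+C\log|u_k|\qquad\text{for all }k.
\end{equation}

\subsubsection*{Statements (i) and (ii)}
Suppose first that $|u_k|$ is bounded. From some level on, the traps are then $\{u,vu^s\}$, $s=0,1,2,\dots$, for fixed words $u,v$. The symbolic limit set of a persistent itinerary lies in the orbit closure of $\cdots uuvuu\cdots$. So it is either the periodic orbit of $u$ or this whole orbit closure. This gives a cycle or a single homoclinic loop.

Suppose now that $|u_k|\to\infty$. Let $Y$ be the subshift of sequences that are concatenations of blocks of level $k$ for every $k$. Both blocks of level $k+1$ end with $u_k$. So a word of $Y$ of length at most $|u_k|$ is a subword of $u_ku_k$ or of $u_kv_k^{i_k}u_k$, and $Y\subset\Sigma$ by Lemma~\ref{l:renorm}(a).

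Each member of the pair is replaced infinitely often. Hence every block of sufficiently high level contains both blocks of level $k+1$, and every sequence of $Y$ contains $u_ku_k$ and $u_kv_k^{i_k}u_k$ with bounded gaps. Thus $Y$ is minimal. It is infinite because every $u_k$ is special. A persistent itinerary satisfies $Y(\mathbf a)\subset Y$, and so $Y(\mathbf a)=Y$.

Every block of level $k$ is preceded by the same word of length $n_k$. A word of $Y$ of length $n_k$ is therefore determined by the block containing its last letter and the position of that letter in the block. This gives
\[
p_Y(n_k)\le|u_k|+|v_k|=n_k+e_k .
\]
Since $p_Y(n)-n$ is non-decreasing, for $n_k\le n\le n_{k+1}$ we get
\begin{equation}\label{e:pY}
0\le p_Y(n)-n\le e_{k+1}.
\end{equation}
By \eqref{e:excess} and \eqref{e:ek}, the right side is $O(\log n)$.

It remains to see that $\pi(Y)$ is a Cantor set. It has box dimension zero, so it is totally disconnected. It is infinite, because \eqref{e:gap} at level $k$ gives two distinct points of $\pi(Y)$ at distance at most $C\lambda^{n_k}$. If it had an isolated point, $\pi$ would be constant on a cylinder of $Y$, and would take finitely many values on each forward image of that cylinder. By minimality, finitely many of these images cover $Y$, so $\pi(Y)$ would be finite. This proves (i) and (ii).

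\subsubsection*{Statement (iii)}
Suppose there are infinitely many irregular steps. Along them $|v_k|\to\infty$, and $|u_k|\ge e^{c|v_k|}$ by \eqref{e:log}. By \eqref{e:lower}, Lemma~\ref{l:renorm}(c) and \eqref{e:Delta},
\[
0<|h(\xi_{v_k})|\le C\lambda^{|u_k|/2}.
\]
So $f$ is Liouville.

If $f$ is not Liouville, all steps from some $k_0$ on are therefore regular. An itinerary that is eventually a concatenation of blocks of level $k_0$ is then persistent. Persistent itineraries give at most one cycle, so there are finitely many cycles. Also $e_k$ is bounded, so $Y$ is quasi-Sturmian by \eqref{e:pY}.

\subsubsection*{Statement (iv)}
By \eqref{e:ek} and \eqref{e:pY}, it suffices to show that $i_k=1$ for all large $k$. Suppose not. Take a large $k$ with $i_k\ge2$, and drop the index $k$. The step is irregular, so both $|v|$ and $N=|u|$ are large, and $|v|\le C\log N$. Since $u$ is the longer block, it ends with $v$.

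Change the sign of $h$ so that the first letter of $v$ corresponds to $h\le0$. By Lemma~\ref{l:renorm}(a), there are points $x_{-1},x_0=z,x_1,\dots,x_i$ with $x_{s+1}=\varphi^v(x_s)$ and
\[
h(x_{-1})\le0,\qquad h(x_0)=0,\qquad h(x_1)\le0,\qquad h(x_i)\ge0 .
\]
Put $y_s=h(x_s)-h(\xi_v)$. Then $y_{-1}\le y_0$, $y_1\le y_0$ and $y_i\ge y_0$.

The branches are bi-Lipschitz and $|v|\le C\log N$, so Lemma~\ref{l:renorm}(b) gives $\|x_s-\xi_v\|\le N^C\Delta$ for $-1\le s\le i$. The $C^2$ norm of $\varphi^v$ is also at most $N^C$. Let $T$ and $J>0$ be the trace and determinant of $D\varphi^v(\xi_v)$. By Taylor's formula and the Cayley--Hamilton theorem,
\[
y_{s+1}=Ty_s-Jy_{s-1}+O(N^C\Delta^2),\qquad0\le s<i .
\]
By \eqref{e:Delta} and \eqref{e:lower}, $y_0\ne0$ and the error is at most $|y_0|/10$. Since $|v|$ is large, $|T|$ and $J$ are at most $1/10$.

From $y_{-1}\le y_0$ and $J>0$ we get $y_1\ge-\frac3{10}|y_0|$. Together with $y_1\le y_0$, this forces $y_0>0$ and $|y_1|\le y_0$. By induction, $|y_s|\le\frac3{10}y_0$ for $2\le s\le i$. This contradicts $y_i\ge y_0$.

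\subsubsection*{The last assertion}
Now fix $t$ and let $\theta$ vary. Apply Lemma~\ref{l:sample} to the sets $E_n(w)=\{\theta:\min_j|h_j(\xi_w)|\le\lambda^{n/3}\}$. For almost every $\theta$, part (a) of that lemma, Lemma~\ref{l:basic}(c) and the ergodic theorem give $\ent(\Sigma)=0$. Part (b) then gives $K\cap S=\emptyset$, so $K$ is finite. The set of $(t,\theta)$ with $K\cap S\ne\emptyset$ is closed, by compactness of $\A^\Z$. Fubini's theorem completes the proof. \qed

\section{Proof of Theorem~\ref{th:aff}}\label{s:aff}

\subsection{A criterion for linear complexity}

A word of a subshift $Y\subset\A^\Z$ is \emph{$j$-special} if it can be followed by two letters that differ in coordinate $j$. Every special word is $j$-special for some $j$, and suffixes of $j$-special words are $j$-special.

\begin{defn}
Let $\psi$ be a non-decreasing function with positive integer values and $\psi(n)=o(n)$. We say that $Y$ satisfies \emph{Hypothesis (S)} with the function $\psi$ if, for all $j$ and $n$, any two $j$-special words of length $n$ agree outside their first $\psi(n)$ letters.
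\end{defn}

\begin{prop}\label{p:comb}
Let $Y$ satisfy Hypothesis (S). Let $I$ be the set of $j$ for which there are $j$-special words of every length. Then $p_Y(n)\le Cn$, where $C$ depends only on $\ell$ and $\psi$. Moreover,
\[
p_Y(n)=kn+O(\psi(3n)\log n)
\]
for an integer $k$ with $0\le k\le2^{\#I}-1$, and $Y$ has at most $\#I$ infinite minimal subsets.
\end{prop}

\begin{proof}
Write $p=p_Y$. Let $m\ge4$ be a power of $2$ so large that $g:=\psi(12m)\le m/4$. For each $j$ that has $j$-special words, choose one, $W_j$, of greatest length not exceeding $12m$. By Hypothesis (S),
\begin{itemize}
\item[$(*)$] deleting the first $g$ letters of a $j$-special word of length at most $12m$ leaves a suffix of $W_j$.
\end{itemize}
A $j$-special word is \emph{$j$-terminal} if it is not a proper suffix of a $j$-special word.

Call a word \emph{repetitive} if it has a period at most $m/4$. We use two facts. First, distinct occurrences of a non-repetitive word start more than $m/4$ apart, so there are at most $48$ of them in a word of length at most $12m$. Second, two repetitive words of equal length are equal if they share a prefix or a suffix of length $m/2$. This follows from the theorem of Fine and Wilf \cite{FW}: a word with periods $r,r'$ and length at least $r+r'$ has period $\gcd(r,r')$.

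\smallskip
\noindent\emph{Claim A.} The number of $j$-terminal words with length in $[4m,9m]$ is at most $C(1+p(4m)/m)$, where $C$ depends only on $\ell$.
\smallskip

Consider first the words whose prefix of length $m$ is repetitive. Let $w,w'$ be two of them with $|w|\le|w'|\le|w|+m/4$, and let $\tilde w$ be the suffix of $w'$ of length $|w|$. Then $w$ and $\tilde w$ agree outside their first $m/4$ letters. Their prefixes of length $3m/4$ are repetitive and share a suffix of length $m/2$. So $w=\tilde w$, and $w=w'$ because $w$ is terminal. Hence there are at most $21$ words of this kind.

Now let the prefix of $w$ of length $m$ be non-repetitive. By $(*)$, $w$ ends with the suffix $V$ of $W_j$ of length $m$. At most one letter $b$ makes $Vb$ repetitive. Since $w$ is special, we can choose a letter $b$ and a sequence $\alpha\in Y$ such that $Vb$ is non-repetitive and $\alpha[0,|w|+1)=wb$. For $m\le s<2m$, put
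\[
Q(w,s)=\alpha[-s,4m-s).
\]
It suffices to show that the map $(w,s)\mapsto Q(w,s)$ is at most $C$-to-one.

Fix a value $Q$, and let $Q'$ be $Q$ without its first $g$ letters. It contains the prefix of $w$ of length $m$, so it is non-repetitive. By $(*)$, a special word of length at most $12m$ with prefix $Q$ is determined by an occurrence of $Q'$ in one of the words $W_{j'}$. So there are at most $48\ell$ such special words, and $Q$ has at most $48\ell\,2^\ell$ extensions to the right of length $12m$.

One of these extensions is $\alpha[-s,12m-s)$, which contains $wb$. In it there are at most $48\cdot2^\ell$ occurrences of non-repetitive words of the form $Vb$, and hence that many candidates for the right end of $w$. At most one $j$-terminal word ends at a given position. So the right end determines $w$, and then $s$. This proves Claim A.

\smallskip
\noindent\emph{Claim B.} At most $Cg(1+p(4m)/m)$ special words with length in $[4m,8m)$ fail to be a suffix of some $W_j$.
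\smallskip

Let $w$ be such a word, and suppose it is $j$-special. By $(*)$, it is not a suffix of a $j$-special word of length $|w|+g$. So it is obtained by deleting fewer than $g$ letters from a $j$-terminal word with length in $[4m,9m]$. Now apply Claim A.

\smallskip
The difference $p(n+1)-p(n)$ is the sum, over the special words of length $n$, of the number of possible next letters minus one. By Claim B,
\[
p(8m)-p(4m)\le Cm+Cg\big(1+p(4m)/m\big).
\]
Since $g=o(m)$, we get $p(8m)\le\frac32p(4m)+Cm$ for all $m$ beyond a threshold that depends only on $\ell$ and $\psi$. This gives $p(n)\le Cn$.

For $j\in I$, compactness gives a left-infinite word $R_j$ all of whose suffixes are $j$-special. It is unique by Hypothesis (S), and we may take $W_j$ to be a suffix of $R_j$. For $j\notin I$ there are no long $j$-special words. For large $n$, the suffixes of length $n$ of the distinct words $R_j$ are distinct, and their sets of possible next letters no longer change. They therefore contribute a constant $k$ to $p(n+1)-p(n)$. By Claim B and the linear bound, all other special words with length in $[4m,8m)$ contribute $O(\psi(12m))$ in total. Summing over powers of $2$ gives the asymptotic formula.

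A left-infinite word that equals $R_j$ for exactly $r$ indices $j$ has at most $2^r$ possible next letters. Since $(2^r-1)+(2^{r'}-1)\le2^{r+r'}-1$, we get $k\le2^{\#I}-1$.

Finally, an infinite minimal subset has $j$-special words of every length for some $j$. By uniqueness of $R_j$, all suffixes of $R_j$ are among its words. Distinct minimal sets share only finitely many words, so there are at most $\#I$ such subsets.
\end{proof}

\subsection{Verification of Hypothesis (S)}

Fix invertible matrices $\Lambda_a$ with $\|\Lambda_a\|\le\lambda<1$. Consider the branches
\[
\varphi_a(x)=s\Lambda_ax+b_a,\qquad\theta=(s,b)\in\Theta,
\]
where $\Theta$ is the product of $(0,1]$ and a bounded box. Let $X$ be a ball centred at $0$ that is invariant for all $\theta\in\Theta$.

For a word $w=a_0\cdots a_{n-1}$, possibly empty, let $e_{w,j}$ be the Euclidean unit vector in the direction of $(\Lambda_{a_{n-1}}\cdots\Lambda_{a_0})^Tv^{(j)}$. It does not depend on $\theta$. For words $y,y'$ of the same length with different last letters, put
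\[
G(y,y',w)=\big\{\theta\in\Theta:\ |\langle e_{w,j},\varphi^y(0)-\varphi^{y'}(0)\rangle|\le C_0\lambda^{|y|}\text{ for some }j\big\}.
\]

Say that a word $w$ \emph{touches} a wall if $\varphi^w(X)$ meets it. By convexity, every $j$-special word of $\Sigma_\mu$ touches $S_j$. If $yw$ and $y'w$ both touch $S_j$, then $\langle e_{w,j},\cdot\rangle$ takes a common value on $\varphi^y(X)$ and $\varphi^{y'}(X)$. So, for a suitable constant $C_0$,
\begin{equation}\label{e:touch}
yw\text{ and }y'w\text{ touch the same wall of some }f_\mu\quad\Longrightarrow\quad\theta\in G(y,y',w).
\end{equation}
The right side does not involve $\mu$. This is what allows us to treat all $\mu$ at once.

\begin{lem}\label{l:G}
$\Leb G(y,y',w)\le Ce^{-c|y|}$, uniformly in $y,y',w$.
\end{lem}

\begin{proof}
Fix $j$, put $e=e_{w,j}$, and let $a$ be the last letter of $y$. When $b_a$ moves in the direction $e$, the quantity $\langle e,\varphi^y(0)-\varphi^{y'}(0)\rangle$ changes linearly. Its slope is a polynomial $P(s)=1+\sum_{i\ge1}c_is^i$ with $|c_i|\le C\lambda^i$. By Lemma~\ref{l:sublevel} and Fubini's theorem, the measure in question is at most $C\delta^\kappa+C\lambda^{|y|}/\delta$ for every $\delta>0$. Take $\delta=\lambda^{|y|/2}$.
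\end{proof}

Let $\Sigma_*=\bigcup_\mu\Sigma_\mu$. It is closed, since $\mu$ may be restricted to a compact cube without changing the union.

\begin{lem}\label{l:S}
For almost every $\theta\in\Theta$, we have $\ent(\Sigma_*)=0$, distinct pasts in $\Sigma_*$ code distinct points, and all the subshifts $\Sigma_\mu$ satisfy Hypothesis (S) with a common function $\psi(n)=O(\log^2n)$.
\end{lem}

\begin{proof}
For each integer $M\ge1$, apply Lemma~\ref{l:sample} with $E_n(y,y',w)=G(y,y',w)$ when this set is defined and $|y|\ge n/M$, and with $E_n=\emptyset$ otherwise. Fix $\theta$ for which all the conclusions hold.

Suppose that $\ent(\Sigma_\mu)>0$, and let $\nu$ be an ergodic measure of maximal entropy. By Lemma~\ref{l:basic}(c), $\nu(\pi^{-1}S_j)>0$ for some $j$. The distribution of the past has no atoms. So there are distinct words $\gamma,\gamma'$ of equal length, each of which ends the past on a subset of $\pi^{-1}S_j$ of positive measure.

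By the ergodic theorem, for almost every $\alpha$ and all large $n$, the word $\alpha[0,n)$ has two subwords of length $\lfloor n/2\rfloor$ that touch $S_j$ and end with $\gamma$ and $\gamma'$. Removing their longest common suffix $w$ leaves words $y,y'$ of length at least $n/3$. By \eqref{e:touch}, this contradicts Lemma~\ref{l:sample}(a).

So every $\Sigma_\mu$ has zero entropy. An ergodic measure on $\Sigma_*$ is supported on the orbit closure of a generic point, hence on some $\Sigma_\mu$. The variational principle gives $\ent(\Sigma_*)=0$.

Now apply Lemma~\ref{l:sample}(b) to $\Sigma_*$. With $w$ empty, it shows that pasts with different last letters code different points. Since the branches are injective, the same holds for any two distinct pasts. Together with \eqref{e:touch}, it also shows that all $\Sigma_\mu$ satisfy Hypothesis (S) with a common function $\psi(n)=o(n)$.

It remains to improve $\psi$. By Proposition~\ref{p:comb}, there is an integer $D$ such that all words of all $\Sigma_\mu$ lie in the set $\mathcal W_D$ of Lemma~\ref{l:count}. For fixed $D$, that set does not depend on $\theta$. Consider the triples with $yw,y'w\in\mathcal W_D$ of length $n$ and $|y|\ge C_D\log^2n$. If $C_D$ is large, Lemmas~\ref{l:G} and~\ref{l:count} show that the corresponding sets $G(y,y',w)$ have total measure $O(n^{-2})$. By the Borel--Cantelli lemma, almost every $\theta$ lies in only finitely many of them, for every $D$. For such $\theta$, \eqref{e:touch} gives $\psi(n)=O(\log^2n)$.
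\end{proof}

\subsection{Completing the proof}

The relation $\alpha\in\Sigma_\mu$ is closed in $(\Phi,\mu,\alpha)$, so the conclusions of Lemma~\ref{l:S} define a Borel set of tuples $\Phi$. By Fubini's theorem, with polar coordinates for the matrices, this set has full measure.

For $\Phi$ in this set, put $F_j=\{\langle v^{(j)},\pi(\alpha)\rangle:\alpha\in\Sigma_*\}$. It is compact and is covered by $p_{\Sigma_*}(n)=e^{o(n)}$ intervals of length $C\lambda^n$, so it has box dimension zero. If $\Sigma_\mu$ has $j$-special words of every length, then $\mu_j\in F_j$. Hence $\#I\le q$ in Proposition~\ref{p:comb}, which gives (i), (ii) and the bound in (iii). The pasts of an infinite minimal subshift form a Cantor set, on which $\pi$ is continuous and injective. \qed

\section{Proof of Corollary~\ref{cor}}\label{s:cor}

Creutz and Pavlov proved that an infinite minimal subshift with $\limsup p(n)/n<4/3$ is uniquely ergodic and has discrete spectrum \cite[Theorem~1]{CP1}. They also proved that an infinite minimal subshift with $\limsup p(n)/n<3/2$ factors onto an irrational circle rotation \cite[Corollary~5.10]{CP2}. Both results apply to $Y$, by Theorem~\ref{th:one}(ii). They apply to the infinite minimal subsets of $\Sigma_\mu$ when $q=1$, because then $k(\mu)\le1$.

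Cyr and Kra \cite[Theorem~1.1]{CK} proved that, for an integer $k\ge0$, a subshift with $\liminf p(n)/n<k+1$ has at most $k$ non-atomic measures that possess a generic point. Every ergodic measure has a generic point, so the remaining assertion follows from Theorem~\ref{th:aff}(ii). \qed

\appendix
\section{Two standard estimates}

\begin{lem}\label{l:sublevel}
Given $C>0$ and $\lambda\in(0,1)$, there are $C',\kappa>0$ such that every series $P(s)=1+\sum_{i\ge1}c_is^i$ with $|c_i|\le C\lambda^i$ satisfies
\[
\Leb\{s\in[0,1]:|P(s)|\le\delta\}\le C'\delta^\kappa\qquad\text{for all }\delta>0.
\]
\end{lem}

\begin{proof}
These series are uniformly bounded on the disc $|s|\le\lambda^{-1/2}$. By Jensen's formula, $P$ has a bounded number of zeros $s_i$ in $|s|\le\lambda^{-1/4}$. Dividing out these zeros and applying Harnack's inequality gives $|P(s)|\ge c\prod_i|s-s_i|$ for $|s|\le1$. The estimate follows.
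\end{proof}

The next lemma rests on the known relation between subword complexity and Lempel--Ziv compression \cite{RRRS}; see also \cite{SM}.

\begin{lem}\label{l:count}
Let $\mathcal W_D$ be the set of words that have at most $Dm$ distinct subwords of length $m$, for every $m\ge1$. Then $\mathcal W_D$ contains at most $\exp(C\log^2n)$ words of length $n\ge2$, where $C$ depends only on $D$ and $\ell$.
\end{lem}

\begin{proof}
Cut such a word into phrases from left to right. Each phrase is the shortest word beginning at the current position that has no occurrence beginning further left; the last phrase may be incomplete. A phrase is determined by the preceding text, its length, its last letter, and an earlier starting position of the rest of it. So it suffices to show that there are $O(\log n)$ phrases.

Consider the complete phrases with length in $[m,2m)$. All but at most four of them start at a position $x$ with $m\le x\le n-3m$. The $m$ subwords of length $3m$ starting at $x,x-1,\dots,x-m+1$ contain the phrase, so they are leftmost occurrences. Different phrases give different starting positions, and hence different subwords. There are therefore at most $3D+4$ complete phrases with length in $[m,2m)$. Now sum over $m=1,2,4,\dots$.
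\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} H. Bruin and J. H. B. Deane, \emph{Piecewise contractions are asymptotically periodic}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1389--1395.

\bibitem{B} Y. Bugeaud, \emph{Dynamique de certaines applications contractantes, lin\'eaires par morceaux, sur $[0,1)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993), 575--578.

\bibitem{CCG} A. Calder\'on, E. Catsigeras and P. Guiraud, \emph{A spectral decomposition of the attractor of piecewise-contracting maps of the interval}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 1940--1960.

\bibitem{CGM} E. Catsigeras, P. Guiraud and A. Meyroneinc, \emph{Complexity of injective piecewise contracting interval maps}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 64--88.

\bibitem{CGMU} E. Catsigeras, P. Guiraud, A. Meyroneinc and E. Ugalde, \emph{On the asymptotic properties of piecewise contracting maps}, Dyn. Syst. \textbf{31} (2016), 107--135.

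\bibitem{CP1} D. Creutz and R. Pavlov, \emph{Low complexity subshifts have discrete spectrum}, Forum Math. Sigma \textbf{11} (2023); arXiv:2302.10336.

\bibitem{CP2} D. Creutz and R. Pavlov, \emph{On minimal subshifts of linear word complexity with slope less than $3/2$}, arXiv:2308.14901.

\bibitem{CK} V. Cyr and B. Kra, \emph{Counting generic measures for a subshift of linear growth}, J. Eur. Math. Soc. \textbf{21} (2019), 355--380.

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{GP} J. P. Gaiv\~ao and B. Pires, \emph{Multi-dimensional piecewise contractions are asymptotically periodic}, Ergodic Theory Dynam. Systems \textbf{46} (2026), 983--1008; arXiv:2405.08444.

\bibitem{GP2} J. P. Gaiv\~ao and B. Pires, \emph{Multidimensional contracted rotations}, arXiv:2509.17639.

\bibitem{GT} J.-M. Gambaudo and C. Tresser, \emph{On the dynamics of quasi-contractions}, Bol. Soc. Brasil. Mat. \textbf{19} (1988), 61--114.

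\bibitem{GAK} A. Granados, Ll. Alsed\`a and M. Krupa, \emph{The period adding and incrementing bifurcations: from rotation theory to applications}, SIAM Rev. \textbf{59} (2017), 225--292.

\bibitem{HK} B. R. Hunt and V. Yu. Kaloshin, \emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity \textbf{12} (1999), 1263--1275.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

\bibitem{JL} S. Jain and C. Liverani, \emph{Piecewise contractions}, Ergodic Theory Dynam. Systems \textbf{45} (2025); arXiv:2404.02371.

\bibitem{KR} B. Kruglikov and M. Rypdal, \emph{A piecewise affine contracting map with positive entropy}, Discrete Contin. Dyn. Syst. \textbf{16} (2006), 393--394.

\bibitem{LU} R. Lima and E. Ugalde, \emph{Dynamical complexity of discrete-time regulatory networks}, Nonlinearity \textbf{19} (2006), 237--259.

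\bibitem{NPR} A. Nogueira, B. Pires and R. A. Rosales, \emph{Topological dynamics of piecewise $\lambda$-affine maps}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1876--1893.

\bibitem{P} B. Pires, \emph{Symbolic dynamics of piecewise contractions}, Nonlinearity \textbf{32} (2019), 4871--4889.

\bibitem{RRRS} S. Raskhodnikova, D. Ron, R. Rubinfeld and A. Smith, \emph{Sublinear algorithms for approximating string compressibility}, Algorithmica \textbf{65} (2013), 685--709.

\bibitem{SM} N. Stucky-Mack, \emph{Counting words of polynomially bounded complexity}, arXiv:2611.35538.

\end{thebibliography}

\end{document}
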